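# Amplitude scatter of ultraslow scaled Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the time averaged mean squared displacement (MSD) of ultraslow scaled Brownian motion (USBM), the process with diffusivity $D(t)\simeq1/t$. So far its mean and variance were known analytically, and its shape was described by a fit. We first bound the generating function of the time averaged MSD from both sides, for any monotone $D(t)$ and at any finite measurement time. For USBM this yields an explicit rate function that governs the whole lower tail, with explicit error terms. The rescaled amplitude fluctuations converge almost surely to a non-Gaussian variable. Its upper tail is exponential, and its lower tail is the double exponential $\exp(-\frac12e^{2-2\gamma-y})$, where $\gamma$ is Euler's constant. For ordinary scaled Brownian motion we show that the limit is Gaussian precisely when the anomalous exponent is at least $1/2$. In a harmonic potential we obtain the lower tail for every trap strength. At long lag times we find the entire law and the ergodicity breaking parameter in closed form.

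## 1. Introduction

Single particle tracking usually delivers a few long trajectories, which are analysed through the time averaged MSD $\overline{\delta^2(\Delta)}$ at lag time $\Delta$ [1]. At finite measurement time $t$ this quantity is random. Its relative amplitude $\xi=\overline{\delta^2}/\langle\overline{\delta^2}\rangle$ has a distribution $\phi(\xi)$ that helps to tell different mechanisms of anomalous diffusion apart. The variance of $\xi$ is the ergodicity breaking parameter EB [1,2].

Motivated by the logarithmic MSD in freely cooling granular gases, Bodrova, Cherstvy, Chechkin and Metzler [3] introduced USBM, with the diffusivity

$$D(t)=\frac{D_0}{1+t/\tau_0}.\tag{1}$$

For $\tau_0\ll\Delta\ll t$ they derived

$$\mathrm{EB}\sim\frac{4(\pi^2/6-1)}{\log^2(t/\Delta)},\tag{2}$$

and they fitted simulated histograms by

$$\phi(\xi)\propto\exp(-\beta_1/\xi-\beta_2\xi).\tag{3}$$

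Under confinement they obtained EB from simulations. For scaled Brownian motion (SBM), $D(t)\simeq t^{\alpha-1}$, EB is known for all $\alpha>0$ and changes its scaling at $\alpha=1/2$ [4,5]. Distributions $\phi(\xi)$ were simulated in [5] and, for the underdamped processes, in [6].

Several results go beyond the variance. For a discretely sampled Gaussian process the time averaged MSD is a weighted sum of chi-squared variables. This permits numerical evaluation [7] and gives upper bounds on large deviations [8]. Andreanov and Grebenkov [9] solved the case of Brownian motion and justified approximations of the type (3) for it. Large deviation theorems exist for quadratic functionals of stationary [10] and locally stationary [11] Gaussian processes, and small deviation asymptotics for stationary processes with sufficiently decaying weights [12]. These do not cover USBM. Its variance profile is not integrable, and it becomes singular when rescaled to the length of the record.

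Here we derive the limit law of the amplitude scatter of USBM and both of its tails, at finite as well as infinite $t$. Section 2 treats unconfined motion, including ageing and a comparison with SBM. Section 3 treats harmonic confinement, and Section 4 contains our conclusions. The proofs are given in the Appendices.

## 2. Unconfined ultraslow scaled Brownian motion

### 2.1. Langevin equation and time averaged mean squared displacement

The particle starts at $x(0)=0$ and obeys

$$\frac{dx}{dt}=\sqrt{2D(t)}\,\zeta(t)-kx,\tag{4}$$

where $\zeta$ is unit white Gaussian noise. In this section $k=0$. A record of length $t$ that begins at the ageing time $t_a\ge0$ gives

$$\overline{\delta^2(\Delta)}=\frac1{t-\Delta}\int_{t_a}^{t_a+t-\Delta}[x(t'+\Delta)-x(t')]^2dt'.\tag{5}$$

We count time from $t_a$ in units of $\Delta$, and measure $x$ in units of $\sqrt{2D_0\tau_0}$. The record then has length $T$ and the noise has intensity $w$, where

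$$T=\frac t\Delta>1,\qquad w(u)=\frac1{u+a},\qquad a=\frac{\tau_0+t_a}{\Delta}.\tag{6}$$

The increments $\delta x(s)=x(s+1)-x(s)$, $s>0$, remain well defined at $a=0$, which is the regime of equation (2). We study

$$Q_T=\int_0^{T-1}\delta x(s)^2ds=\frac{(t-\Delta)\,\overline{\delta^2(\Delta)}}{2D_0\tau_0\Delta},\qquad \xi=\frac{Q_T}{\langle Q_T\rangle}.\tag{7}$$

The covariance of the increments is

$$C(s,s')=\int_{\max(s,s')}^{\min(s,s')+1}w(u)\,du\quad\text{for }|s-s'|<1,\tag{8}$$

and zero otherwise. Let $C_T$ be the operator with this kernel on $L^2(0,T-1)$, and $\lambda_1(T)\ge\lambda_2(T)\ge\dots$ its eigenvalues. The Karhunen–Loève expansion gives $Q_T=\sum_n\lambda_n(T)Z_n^2$ with independent standard Gaussian variables $Z_n$. Hence, for $\mu\ge0$,

$$F_T(\mu)\equiv-2\log\langle e^{-\mu Q_T/2}\rangle=\log\det(1+\mu C_T).\tag{9}$$

### 2.2. Generating function for a monotone diffusivity

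Define

$$g(\omega)=\frac{4\sin^2(\omega/2)}{\omega^2},\qquad G(z)=\int_{-\infty}^\infty\log[1+zg(\omega)]\frac{d\omega}{2\pi}.\tag{10}$$

Our first result holds for **every** positive non-increasing $w$ with $\int_0^1uw(u)du<\infty$, every $T>1$ and every $\mu\ge0$:

$$\int_1^TG(\mu w(u))\,du\;\le\;F_T(\mu)\;\le\;\int_0^TG(\mu w(u))\,du.\tag{11}$$

The two sides differ by the contribution of a single lag time. For non-decreasing $w$, time reversal gives the same bounds with the left integral taken over $[0,T-1]$. The proof is in Appendix A.

As a check, take $w=1$ and integer $T$. The exact Brownian solution [9] gives $F_T/\sqrt\mu\to\cot(\pi/4T)-1$ as $\mu\to\infty$. This lies between the values $4(T-1)/\pi$ and $4T/\pi$ that follow from (11).

The generating function controls the lower tail from both sides. With $I(q)=\frac12\sup_{\mu\ge0}[F_T(\mu)-\mu q]$, Appendix B shows that for all $q>0$

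$$I(q)\le-\log P(Q_T\le q)\le I(q)+16\sqrt{I(q)}+5.\tag{12}$$

### 2.3. Limit law of the amplitude scatter

We return to USBM with fixed $a\ge0$. Integration of $C(s,s)$ gives

$$\langle Q_T\rangle=\log T+c_a+O(1/T),\qquad c_a=1+a\log a-(1+a)\log(1+a),\tag{13}$$

with $c_0=1$. The integral of $w$ diverges, whereas that of $w^2$ converges at infinity. The mean therefore keeps growing, while the fluctuations acquired early in the record are never averaged out. As $T\to\infty$, almost surely and in mean square,

$$Q_T-\log T\to Y=c_a+\sum_{n\ge1}\lambda_n(Z_n^2-1).\tag{14}$$

Here $\lambda_n$ are the eigenvalues of the kernel (8) on the half-line (Appendix C). In particular, $(\xi-1)\log T\to Y-c_a$.

The cumulant of $Y$ of order $j\ge2$ is $2^{j-1}(j-1)!\sum_n\lambda_n^j$. Equation (2) is the case $j=2$, $a=0$, and states that $\mathrm{Var}\,Y=4(\pi^2/6-1)$. The largest eigenvalue is simple and equals

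$$\lambda_1=\sup_f\frac{\int_0^\infty\big(\int_s^{s+1}f(u)du\big)^2ds}{\int_0^\infty(u+a)f(u)^2du}.\tag{15}$$

For $a=0$ it obeys $0.81<\lambda_1\le1$. The skewness of $Y$ is then at least $8\lambda_1^3/(\mathrm{Var}\,Y)^{3/2}>1$.

This rules out (3) as the asymptotic shape. In the variable $v=\log(\xi\sqrt{\beta_2/\beta_1})$, the density (3) is proportional to $\exp(v-2\sqrt{\beta_1\beta_2}\cosh v)$. A vanishing EB forces $\beta_1\beta_2\to\infty$, and the standardised fit then becomes Gaussian.

### 2.4. Tails of the amplitude scatter

Define a rate function $J(q)$, $q>0$, through a parameter $z>0$:

$$q=\int_{-\infty}^\infty g(\omega)\log\Big[1+\frac1{zg(\omega)}\Big]\frac{d\omega}{2\pi},\qquad J(q)=\frac12G(z).\tag{16}$$

Our main result is that, **for all $q>0$, $T>1$ and $a\ge0$,**

$$TJ-2\sqrt{(1+a)Tz}\;\le\;-\log P(Q_T\le q)\;\le\;TJ+16\sqrt{TJ}+5.\tag{17}$$

When $TJ\ge1$, the relative error of $-\log P\approx TJ$ is at most a universal constant times $\sqrt{1+a}\,[T^{-1/2}+(TJ)^{-1/2}]$. One function thus describes the lower tail from the edge of the typical fluctuations down to $q=0$. Its limiting forms are

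$$J(q)\sim\frac{8}{\pi^2q}\quad(q\to0),\qquad J(q)\sim\frac12e^{S-q}\quad(q\to\infty).\tag{18}$$

The constant $S$ is the entropy of the spectral window,

$$S=-\int_{-\infty}^\infty g\log g\,\frac{d\omega}{2\pi}=2-2\gamma.\tag{19}$$

Equations (17)–(19) are derived in Appendix D.

Now put $q=\log T+y$ in (17) and let $T\to\infty$. Then $Tz\to e^{S-y}$, and for every real $y$

$$-2\sqrt{1+a}\;e^{(S-y)/2}\le-\log P(Y\le y)-\tfrac12e^{S-y}\le12\,e^{(S-y)/2}+5.\tag{20}$$

The lower tail of $Y$ is a double exponential. A tail of this type also appears in the Gumbel law for the roughness of $1/f$ noise [13].

The upper tail is set by the leading eigenmode, as is usual for Gaussian quadratic forms [14]. For $T,y\to\infty$ with $y/T\to0$, Appendix C gives

$$P(Q_T-\log T>y)\sim A\sqrt{\frac{2\lambda_1}{\pi y}}\;e^{-y/(2\lambda_1)},\tag{21}$$

$$A=e^{(c_a-\lambda_1)/(2\lambda_1)}\prod_{n\ge2}\frac{e^{-\lambda_n/(2\lambda_1)}}{\sqrt{1-\lambda_n/\lambda_1}}.$$

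The same asymptotic form holds for $P(Y>y)$.

In terms of the measured amplitude, equations (13), (17), (18) and (21) give three regimes as $T\to\infty$:

$$-\log P(\xi\le\xi_0)\sim\frac{8T}{\pi^2\xi_0\log T},\qquad \xi_0\log T\to0,\tag{22}$$

$$-\log P(\xi\le\xi_0)\sim\tfrac12e^{S-c_a\xi_0}\,T^{1-\xi_0},\qquad 0<\xi_0<1\text{ fixed},\tag{23}$$

$$P(\xi>\xi_0)\sim\mathrm{const}\times\frac{T^{-(\xi_0-1)/(2\lambda_1)}}{\sqrt{\log T}},\qquad \xi_0>1\text{ fixed}.\tag{24}$$

The factor $\exp(-\beta_1/\xi)$ of the fit is thus confined to $\xi\ll1/\log T$. At fixed $\xi_0$, small amplitudes are suppressed by a stretched exponential in $T$ whose exponent depends on $\xi_0$. Large amplitudes are suppressed only by a power of $T$. A Gaussian with variance (2) would instead predict $\exp(-\mathrm{const}\times\log^2T)$ on both sides.

### 2.5. Ageing and comparison with scaled Brownian motion

Ageing enters only through $a$. At fixed $a$ it changes $c_a$ and the $\lambda_n$, but not the leading term in (20). If $a$ and $T$ both tend to infinity, the standardised amplitude becomes Gaussian (Appendix C). For this it suffices that $t_a\gg\Delta$, whatever the ratio $t_a/t$.

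For non-aged SBM we have $w(u)=\alpha u^{\alpha-1}$ in suitable units. The standardised amplitude converges to a Gaussian **if and only if** $\alpha\ge1/2$. For $0<\alpha<1/2$, $Q_T-\langle Q_T\rangle$ converges in mean square to a non-Gaussian variable $Y_\alpha$. With $\nu=1/(1-\alpha)$, its lower tail for $y\to\infty$ is

$$-\log P(Y_\alpha\le-y)\sim\frac\alpha2(\nu B)^{-(1-\alpha)/\alpha}\,y^{1/\alpha},\qquad B=\frac{\pi\alpha^\nu}{|\sin\pi\nu|}\int_{-\infty}^\infty g^\nu\frac{d\omega}{2\pi}.\tag{25}$$

The change in the scaling of EB at $\alpha=1/2$ [4,5] therefore marks the breakdown of the central limit theorem. The tail exponent $1/\alpha$ rises from the Gaussian value 2 and diverges on approaching USBM.

## 3. Confined ultraslow scaled Brownian motion

### 3.1. Limit law and lower tail

Let $k>0$, and keep $\kappa=k\Delta$, $\tau_0>0$ and $t_a$ fixed. The spectral window and its weight become

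$$g_\kappa(\omega)=\frac{4\sin^2(\omega/2)}{\omega^2+\kappa^2},\qquad m=\int_{-\infty}^\infty g_\kappa\frac{d\omega}{2\pi}=\frac{1-e^{-\kappa}}\kappa.\tag{26}$$

Now $Q_T-m\log T$ converges, almost surely and in mean square, to a non-Gaussian variable $Y^{(\kappa)}$. As $y\to-\infty$,

$$-\log P(Y^{(\kappa)}\le y)=\frac m2\exp\Big(S_\kappa-\frac ym\Big)+O\big(e^{-y/(2m)}\big).\tag{27}$$

The entropy $S_\kappa=-m^{-1}\int g_\kappa\log g_\kappa\,d\omega/2\pi$ has the closed form

$$S_\kappa=\frac{(2-e^{-\kappa})\log2\kappa+\gamma e^{-\kappa}+e^\kappa E_1(2\kappa)+e^\kappa(1-e^{-\kappa})^2\log(1-e^{-\kappa})}{1-e^{-\kappa}},\tag{28}$$

where $E_1$ is the exponential integral (Appendix D). The double exponential thus survives confinement and ageing. Its leading term depends on neither $\tau_0$ nor $t_a$.

### 3.2. Exact distribution and ergodicity breaking parameter at long lag times

On the plateau of the time averaged MSD, $k\Delta\gg1$, the entire law can be found. We return to physical units and set

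$$R=\frac{k(t-\Delta)\overline{\delta^2(\Delta)}}{D_0\tau_0},\qquad\eta=2k(\tau_0+t_a),\qquad\rho=\frac{\langle x^2(t_a)\rangle}{2D_0\tau_0}=e^{-\eta}[\mathrm{Ei}(\eta)-\mathrm{Ei}(2k\tau_0)].$$

Let $\Delta\to\infty$ and $t-\Delta\to\infty$ at fixed $k$, $\tau_0$ and $t_a$. Then $R-\langle R\rangle$ converges in mean square to a variable $X$. For $b\ge0$, Appendix E gives

$$\langle e^{-bX/2}\rangle=e^{b\rho/2}\Big\{\eta^b\big[U(b,1,\eta)+b\rho\,U(b,0,\eta)\big]\Big\}^{-1/2},\tag{29}$$

where $U$ is Tricomi's confluent hypergeometric function.

Without ageing, $\rho=0$. If also $t/\Delta\to\infty$, the second cumulant of (29) yields

$$\mathrm{EB}\sim\frac{4}{\log^2[t^2/(\tau_0\Delta)]}\int_0^\infty e^{-r}\log\Big(1+\frac r{2k\tau_0}\Big)\frac{dr}r.\tag{30}$$

This is the confined counterpart of equation (2). The integral behaves as $1/(2k\tau_0)$ for $k\tau_0\gg1$ and as $\frac12\log^2(2k\tau_0)$ for $k\tau_0\ll1$. Unlike the unconfined result, (30) stays sensitive to $\tau_0$ even though $\tau_0\ll\Delta$.

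## 4. Conclusions

The time averaged MSD of USBM becomes reproducible, but its fluctuations do not become Gaussian. We identified their limit law and found both tails. We also replaced the empirical form (3) by the rate function (16), with error bounds valid at every finite measurement time. The underlying inequality (11) requires only a monotone diffusivity, so it applies to other cooling or heating protocols as well.

The asymmetry matters when trajectories are compared with the model. At long measurement times, a Gaussian error bar based on EB makes large amplitudes seem far less likely than they are. It has the opposite effect on small amplitudes.

Our lower tail results concern the logarithm of the cumulative probability, and we have not determined the prefactors. For unconfined motion $\lambda_1$ is characterised and bounded, but not known in closed form.

## Appendix A. Bounds on the generating function

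Throughout the Appendices, $K$ denotes constants that may change from line to line.

**Conditional determinants.** For a finite union of intervals $B$, let $f_w(B)=\log\det(1+\mu C_B)$, where $C_B$ is the covariance operator restricted to $L^2(B)$. For disjoint $B$ and $B'$ put $f_w(B|B')=f_w(B\cup B')-f_w(B')$. This equals $\log\det\Sigma$, where the Schur complement $\Sigma\ge1$ is defined by

$$(\psi,\Sigma\psi)=\min_{\psi'\in L^2(B')}\big(\psi+\psi',(1+\mu C)(\psi+\psi')\big),\qquad\psi\in L^2(B).\tag{A.1}$$

Three facts follow at once. They are the determinant versions of standard entropy inequalities [15].

1. $f_w(B|B')\ge0$.
2. $f_w(B|B')$ does not increase when $B'$ is enlarged.
3. $f_w(B|B')$ does not decrease when the covariance on $B\cup B'$ increases in the operator order.

The quadratic form of (8) is $\int w(u)\big(\int_{u-1}^u\psi\big)^2du$. Hence the covariance on $[s_0,s_1]$ increases with $w$ and depends only on $w$ in $[s_0,s_1+1]$.

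We use the continuous Szegő theorem [16]. For a stationary process with integrable covariance and integrable spectral density $cg$, it states that $L^{-1}f_c([0,L])\to G(\mu c)$ as $L\to\infty$. Here $f_c$ refers to the constant intensity $w=c$.

By fact 2, $f_c([0,\epsilon]\,|\,[-n\epsilon,0])$ is non-increasing in $n$. By stationarity, the average of its first $n$ values is $f_c([0,n\epsilon])/n$. Together with reflection symmetry this gives

$$f_c([0,\epsilon]\,|\,[-L,0])=f_c([0,\epsilon]\,|\,[\epsilon,\epsilon+L])\;\downarrow\;\epsilon G(\mu c)\qquad(L\to\infty).\tag{A.2}$$

**Proof of (11).** Suppose first that $w$ is bounded, and write $B_j=[j\epsilon,(j+1)\epsilon]$.

For the lower bound, divide $[0,T-1]$ into such cells and condition each cell on its past. On the relevant range, $w\ge w_j\equiv w((j+1)\epsilon+1)$. Fact 3 and (A.2) give

$$F_T=\sum_jf_w(B_j|[0,j\epsilon])\ge\sum_jf_{w_j}(B_j|[0,j\epsilon])\ge\sum_j\epsilon G(\mu w_j).$$

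Letting $\epsilon\to0$ proves the left inequality.

For the upper bound, divide $[0,T]$ into cells and condition each cell on its future. The increments on $[0,T-1]$ are independent of those on $[T,L]$. Using fact 1 and then fact 3,

$$F_T=f_w([0,T-1]\cup[T,L])-f_w([T,L])\le f_w([0,L])-f_w([T,L])$$

$$=\sum_jf_w(B_j|[(j+1)\epsilon,L])\le\sum_jf_{w(j\epsilon)}(B_j|[(j+1)\epsilon,L]).$$

Now let $L\to\infty$ using (A.2), and then let $\epsilon\to0$.

For unbounded $w$, apply the result to $\min(w,M)$. As $M\to\infty$ the covariance operators converge in trace norm, because $\int_0^1uw\,du<\infty$. The integrals converge monotonically.

**Confined motion.** In the units of Section 2.1 let $v(s)=\langle x^2(s)\rangle$, so that $v'=-2\kappa v+w$. The increments on $[s_0,s_1]$ are linear in $x(s_0)$ and in the independent noise on $[s_0,s_1+1]$. Their covariance therefore increases with $v(s_0)$ and with $w$. It is stationary, with spectral density $cg_\kappa$, when $w=c$ and $v(s_0)=c/2\kappa$. Let $G_\kappa$ be (10) with $g_\kappa$ in place of $g$.

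The variable $x(s_0)$ contributes a rank-one term to the covariance, with trace at most $v(s_0)/2\kappa$. Adding a positive rank-one term of trace $\tau$ raises the log determinant by at most $\log(1+\mu\tau)$.

For the lower bound, raise $v(0)$ by $w(0)/2\kappa$. The argument above then applies unchanged.

For the upper bound, replace $w(j\epsilon)$ by $\bar w(j\epsilon)$, where $\bar w=\max(w,2\kappa v)$ is bounded and continuous. The independence step needs one modification. Let $C^0$ be the covariance on $[T,L]$ generated by the noise after time $T$ alone. Equation (A.1) shows that

$$f_w([T,L]\,|\,[0,T-1])\ge\log\det(1+\mu C^0)\ge f_w([T,L])-\log[1+\mu v(T)/2\kappa].$$

Altogether,

$$\int_1^TG_\kappa(\mu w)du-\log\Big[1+\frac{\mu w(0)}{4\kappa^2}\Big]\le F_T\le\int_0^TG_\kappa(\mu\bar w)du+\log\Big[1+\frac{\mu v(T)}{2\kappa}\Big].\tag{A.3}$$

## Appendix B. From the generating function to probabilities

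We prove (12) for any non-constant variable $Q=c+\sum_n\lambda_n(Z_n^2-1)$ with $\lambda_n\ge0$ and $\sum\lambda_n^2<\infty$, and for any $q>c-\sum\lambda_n$. The sum $\sum\lambda_n$ may be infinite, so the limit variables are included. The left inequality is Chernoff's bound.

Any centred sum $V=\sum_np_n(Z_n^2-1)$ with variance $\sigma^2$ has $\langle V^4\rangle=3\sigma^4+48\sum p_n^4\le15\sigma^4$. Hölder's inequality gives $\langle|V|\rangle\ge\sigma/\sqrt{15}$. The Cauchy–Schwarz inequality gives $\frac12\langle|V|\rangle\le\sigma\sqrt{P(V<0)}$. Thus $P(V<0)\ge1/60$, which settles the case $q\ge c$, where $I=0$.

For $q<c$, write $F(\mu)=-2\log\langle e^{-\mu Q/2}\rangle$. Choose $\mu$ with $F'(\mu)=q$, and tilt the measure by $e^{-\mu Q/2}$. Under the tilted measure, $V=\mu(Q-q)/2$ is a centred sum as above, with $p_n=r_n/2$ and $r_n=\mu\lambda_n/(1+\mu\lambda_n)$. Moreover,

$$2I=F-\mu F'=\sum_n[-\log(1-r_n)-r_n]\ge\tfrac12\sum_nr_n^2=\sigma^2.$$

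By Chebyshev's inequality, the tilted probability of $-11\sigma\le V<0$ is at least $1/60-1/121>e^{-5}$. Therefore

$$P(Q\le q)=e^{-I}\langle e^V\mathbf 1_{V\le0}\rangle_{\rm tilted}\ge e^{-I-11\sigma-5}\ge e^{-I-16\sqrt I-5}.$$

## Appendix C. Limit laws and upper tail

**Convergence.** For unconfined USBM the kernel (8) is square integrable, and $C(s,s')\le1/\min(s,s')$. Under confinement, $2\kappa v(s)=1/s+O(s^{-2})$ and $\langle x(s)x(s')\rangle=e^{-\kappa|s-s'|}v(\min(s,s'))$. Consequently

$$C(s,s)=\frac ms+O(s^{-2}),\qquad|C(s,s')|\le\frac{Ke^{-\kappa|s-s'|}}{1+\min(s,s')}.$$

In both cases Wick's theorem gives $\mathrm{Var}(Q_{T'}-Q_T)\le K/T$ for $T'>T\ge2$. So $Q_T-\langle Q_T\rangle$ converges in mean square.

Along $T=n^2$ the mean squared errors are summable, which gives almost sure convergence on this sequence. It extends to all $T$, because $Q_T$ is monotone and $\langle Q_{(n+1)^2}-Q_{n^2}\rangle\to0$.

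The operators $C_T$ converge in Hilbert–Schmidt norm. This gives the series representation of the limit and the convergence of the centred generating functions. The third cumulant $8\sum\lambda_n^3$ is positive, so the limit is not Gaussian.

**Largest eigenvalue.** For unconfined motion, $C=\mathcal Aw\mathcal A^*$ with $\mathcal Af(s)=\int_s^{s+1}f$. This operator has the same non-zero spectrum as $w^{1/2}\mathcal A^*\mathcal Aw^{1/2}$, which gives (15). The kernel is non-negative and irreducible, so $\lambda_1$ is simple by the Perron–Frobenius theorem.

The Cauchy–Schwarz inequality gives $\|\mathcal Af\|^2\le\int\min(u,1)f^2du$. For any $w$ it follows that

$$\lambda_1(T)\le\sup_{u\le T}\,\min(u,1)\,w(u).\tag{C.1}$$

For USBM this means $\lambda_1\le1/(1+a)$. At $a=0$, the trial function $f=e^{-5u/4}$ gives $\lambda_1\ge\frac85(1-e^{-5/4})^2>0.81$.

The range $s>T-1$ contributes at most $w(T-1)$ to the quotient in (15). By the min-max principle, $0\le\lambda_n-\lambda_n(T)\le w(T-1)$ for all $n$.

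**Upper tail.** Write $Q_T-\log T=\lambda_1(T)Z_1^2+W_T$, with $W_T$ independent of $Z_1$. Then $W_T$ converges in law to $W=Y-\lambda_1Z_1^2$. Since $\lambda_2<\lambda_1$, $\langle e^{\theta W_T}\rangle$ stays bounded for some $\theta>1/(2\lambda_1)$.

For $\lambda=\lambda_1(T)$ and $T,y\to\infty$, the ratio $P(\lambda Z_1^2>y-r)/P(\lambda Z_1^2>y)$ tends to $e^{r/(2\lambda_1)}$, locally uniformly in $r$. It is at most 1 for $r\le0$, and at most $K\sqrt{1+r}\,e^{r/(2\lambda)}$ for $r>0$. By uniform integrability,

$$P(Q_T-\log T>y)\sim\langle e^{W/(2\lambda_1)}\rangle\,P(\lambda_1(T)Z_1^2>y).$$

The average equals $A$. For $y=o(T)$ we may replace $\lambda_1(T)$ by $\lambda_1$, and (21) follows. The same argument applies directly to $Y$.

**Gaussian regimes.** By Lyapunov's criterion, the standardised $Q_T$ becomes Gaussian if $\lambda_1(T)^2/\sum_n\lambda_n(T)^2\to0$. The denominator equals $\iint C^2$. For $0\le s'-s\le\frac12$ we have $C(s,s')\ge\frac12\inf_{[s,s+1]}w$. Combined with (C.1), this bounds the ratio as follows.

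- For aged USBM with large $a$ and $T$, it is at most $K/\min(a,T)$.
- For SBM with $\frac12\le\alpha\le1$, it is at most $K/\int_1^Tw^2du$, which tends to zero.
- For SBM with $\alpha>1$, it is at most $K/T$.

For $0<\alpha<\frac12$, the bound $C(s,s')\le\int_s^{s+1}w$ shows that the kernel is square integrable on the half-line. The mean square limit then exists and is non-Gaussian, as above.

## Appendix D. Rate function and lower tails

**Proof of (17).** Since $g\le4/\omega^2$, we have $G(z)\le2\sqrt z$. Put

$$h(z)=\int_0^1G(z/u)\,du=\int\Big[\log(1+zg)+zg\log\Big(1+\frac1{zg}\Big)\Big]\frac{d\omega}{2\pi}.$$

Then $Th(\mu/T)=\int_0^TG(\mu/u)du$, and $\int_0^{1+a}G(\mu/u)du\le4\sqrt{(1+a)\mu}$. Inequality (11) therefore implies

$$Th(\mu/T)-4\sqrt{(1+a)\mu}\le F_T(\mu)\le Th(\mu/T).\tag{D.1}$$

The derivative $h'(z)$ is the integral in (16), and it decreases from $\infty$ to $0$. Also $h-zh'=G$. Hence $\frac12\sup_z[h(z)-zq]=J(q)$.

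The right side of (D.1) gives $I\le TJ$. The left side, evaluated at $\mu=Tz$, gives $I\ge TJ-2\sqrt{(1+a)Tz}$. With (12), this proves (17).

**Limiting forms.** As $z\to0$, $G(z)=z+O(z^2)$ and

$$h'(z)=S-\log z+\int g\log(1+zg)\frac{d\omega}{2\pi}=S-\log z+O(z).$$

This gives the second form in (18).

For large $z$, write $\omega=\theta+2\pi n$ with $0<\theta<2\pi$, and put $\beta=2\sqrt z\sin(\theta/2)$. The product formula for the sine yields

$$\sum_n\log\Big[1+\frac{\beta^2}{(\theta+2\pi n)^2}\Big]=\beta+\log|1-e^{-\beta+i\theta}|^2-\log(2-2\cos\theta).$$

Since $\sin^2\theta\le|1-e^{-\beta+i\theta}|^2\le4$, averaging over $\theta$ gives $G(z)=(4/\pi)\sqrt z+O(1)$. Then $h\sim(8/\pi)\sqrt z$ and $h'=(h-G)/z\sim4/(\pi\sqrt z)$, which gives the first form in (18).

The two asymptotic forms of $G$ also show that $\sqrt z\le K(\sqrt J+J)$. This gives the relative error stated below (17).

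**Proof of (25).** For SBM with $0<\alpha<1/2$, we have $\langle Q_T\rangle=\int_0^Tw\,du+O(1)$ and $\int_0^1G(\mu w)du\le\mu$. Subtract $\mu\langle Q_T\rangle$ in (11) and let $T\to\infty$:

$$-2\log\langle e^{-\mu Y_\alpha/2}\rangle=\int_0^\infty[G(\mu w)-\mu w]\,du+O(\mu)=-B\mu^\nu+O(\mu).$$

The last step uses $\int_0^\infty[pu^{-1/\nu}-\log(1+pu^{-1/\nu})]du=\pi p^\nu/|\sin\pi\nu|$ for $1<\nu<2$, with $p=\mu\alpha g(\omega)$. The Legendre transform and Appendix B give (25).

**Proof of (27).** Since $2\kappa v(u)=1/u+O(u^{-2})$, there is a $u_0$ such that $\bar w(u)\le1/(u-u_0)$ for $u>u_0$. Also $G_\kappa(z)\le2\sqrt z$ and $\log(1+z)\le\sqrt z$. Inequality (A.3) then gives $|F_T-Th_\kappa(\mu/T)|\le K\sqrt\mu$, uniformly in $T$ and $\mu$. Here $h_\kappa$ is $h$ with $g_\kappa$ in place of $g$.

For small $z$, $h_\kappa(z)=mz(1+S_\kappa-\log z)+O(z^2)$. Letting $T\to\infty$,

$$-2\log\langle e^{-\mu Y^{(\kappa)}/2}\rangle=m\mu(1+S_\kappa-\log\mu)+O(\sqrt\mu).$$

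Set $\mu_*=e^{S_\kappa-y/m}$ and $\mu=\mu_*r$. Then $2I=\sup_r[m\mu_*r(1-\log r)+O(\sqrt{\mu_*r})]$. For large $\mu_*$ the bracket is negative when $r\ge e^2$. Hence $I=m\mu_*/2+O(\sqrt{\mu_*})$, and Appendix B gives (27).

**Entropies.** We use the series $\log[4\sin^2(\omega/2)]=-2\sum_{n\ge1}\cos(n\omega)/n$ and the integral $\int\cos(n\omega)(\omega^2+\kappa^2)^{-1}d\omega/2\pi=e^{-\kappa|n|}/2\kappa$. They give

$$\int g_\kappa\log[4\sin^2(\omega/2)]\frac{d\omega}{2\pi}=-\frac{e^\kappa(1-e^{-\kappa})^2}\kappa\log(1-e^{-\kappa}).$$

Next, we have [17]

$$\int\frac{d\omega/2\pi}{(\omega^2+\kappa^2)^{p+1/2}}=\frac{\Gamma(p)\kappa^{-2p}}{2\sqrt\pi\,\Gamma(p+\frac12)},\qquad\int\frac{\cos\omega\;d\omega/2\pi}{(\omega^2+\kappa^2)^{p+1/2}}=\frac{(2\kappa)^{-p}K_p(\kappa)}{\sqrt\pi\,\Gamma(p+\frac12)},$$

where $K_p$ is the modified Bessel function. At $p=\frac12$ it obeys $\partial_p\log K_p(\kappa)=e^{2\kappa}E_1(2\kappa)$ [17]. Differentiating both integrals at this point gives

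$$\int g_\kappa\log(\omega^2+\kappa^2)\frac{d\omega}{2\pi}=\frac{(2-e^{-\kappa})\log2\kappa+\gamma e^{-\kappa}+e^\kappa E_1(2\kappa)}\kappa.$$

The difference of the two logarithmic integrals is $mS_\kappa$, which proves (28).

As $\kappa\to0$, $E_1(2\kappa)=-\gamma-\log2\kappa+2\kappa+O(\kappa^2)$, so $S_\kappa\to2-2\gamma$. Dominated convergence, with $g_\kappa\le\min(1,4/\omega^2)$, gives $S_\kappa\to S$. This recovers the value (19), which is also known from the entropy of the single-slit diffraction pattern [18].

## Appendix E. Long lag times in confinement

Here we use physical units. Expanding the square in (5) splits $R$ into three terms:

- the integral of $x^2$ over $[t_a,t_a+t-\Delta]$;
- the integral of $x^2$ over $[t_a+\Delta,t_a+t]$;
- the cross term.

At fixed $k$ and $\tau_0$, the position covariance is at most $Ke^{-k|s-s'|/2}[(\tau_0+s)(\tau_0+s')]^{-1/2}$. By Wick's theorem the second term has variance $O(1/\Delta)$. The variance of the cross term is at most

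$$K\int_0^\infty\frac{ds}{(\tau_0+s)(\tau_0+s+\Delta)}=O\Big(\frac{\log\Delta}\Delta\Big).$$

Both bounds are uniform in $t$. Therefore $X=(k/D_0\tau_0)\int_{t_a}^\infty(x^2-\langle x^2\rangle)dt'$.

Under the Feynman–Kac weight $\exp(-p\int x^2dt')$, the density of $x$ stays Gaussian. Its variance $V$ obeys $\dot V=-2kV+2D-2pV^2$, with $V(t_a)=\langle x^2(t_a)\rangle$. Its total mass is $\chi^{-1/2}$, where $\chi=\exp(2p\int_{t_a}^{t'}V)$.

Put $r=2k(t'+\tau_0)$ and $b=2pD_0\tau_0/k$. The Riccati equation becomes

$$r\chi''+r\chi'-b\chi=0,\qquad\chi(\eta)=1,\qquad\chi'(\eta)=b\rho.$$

Another solution is $e^{-r}U(b,0,r)$, whose derivative is $-e^{-r}U(b,1,r)$ [17]. By Abel's formula for the Wronskian, $\chi U(b,1,r)+\chi'U(b,0,r)$ does not depend on $r$.

As $r\to\infty$, both Tricomi functions behave as $r^{-b}$. Also $\chi'/\chi\to0$, because $0\le V\le\langle x^2\rangle\to0$. Hence

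$$\lim_{r\to\infty}r^{-b}\chi(r)=U(b,1,\eta)+b\rho\,U(b,0,\eta).$$

Integration of $d\langle x^2\rangle/dt=-2k\langle x^2\rangle+2D$ gives $(k/D_0\tau_0)\int_{t_a}^{t'}\langle x^2\rangle=\log(r/\eta)+\rho+o(1)$. Subtracting this mean proves (29).

Finally, the integral representation of $U$ gives

$$\eta^bU(b,1,\eta)=\frac1{\Gamma(b)}\int_0^\infty e^{-r}r^{b-1}\Big(1+\frac r\eta\Big)^{-b}dr=1-b^2\int_0^\infty e^{-r}\log\Big(1+\frac r\eta\Big)\frac{dr}r+O(b^3).$$

For $\rho=0$, the variance of $X$ is thus four times the last integral. The mean time averaged MSD of [3] gives $\langle R\rangle\sim\log(t/\tau_0)+\log(t/\Delta)$ for $t\gg\Delta$, and (30) follows.

## References

[1] Metzler R, Jeon J-H, Cherstvy A G and Barkai E 2014 *Phys. Chem. Chem. Phys.* **16** 24128

[2] He Y, Burov S, Metzler R and Barkai E 2008 *Phys. Rev. Lett.* **101** 058101

[3] Bodrova A S, Cherstvy A G, Chechkin A V and Metzler R 2015 arXiv:1503.08125; *New J. Phys.* **17** 063038

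[4] Thiel F and Sokolov I M 2014 *Phys. Rev. E* **89** 012115

[5] Safdari H, Cherstvy A G, Chechkin A V, Thiel F, Sokolov I M and Metzler R 2015 *J. Phys. A* **48** 375002

[6] Safdari H, Cherstvy A G, Chechkin A V, Bodrova A and Metzler R 2017 *Phys. Rev. E* **95** 012120

[7] Grebenkov D S 2011 *Phys. Rev. E* **84** 031124

[8] Gajda J, Wyłomańska A, Kantz H, Chechkin A V and Sikora G 2018 arXiv:1811.11253

[9] Andreanov A and Grebenkov D S 2012 *J. Stat. Mech.* P07001

[10] Bryc W and Dembo A 1997 *J. Theor. Probab.* **10** 307

[11] Zani M 2002 *J. Multivariate Anal.* **81** 205

[12] Lifshits M and Nazarov A 2017 arXiv:1705.00422

[13] Antal T, Droz M, Györgyi G and Rácz Z 2001 *Phys. Rev. Lett.* **87** 240601

[14] Zolotarev V M 1961 *Theory Probab. Appl.* **6** 201

[15] Cover T M and Thomas J A 1988 *SIAM J. Matrix Anal. Appl.* **9** 384

[16] Kac M, Murdock W L and Szegő G 1953 *J. Rational Mech. Anal.* **2** 767; Grenander U and Szegő G 1958 *Toeplitz Forms and Their Applications* (Berkeley: University of California Press) chapter 8

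[17] *NIST Digital Library of Mathematical Functions*, sections 5.12, 10.32, 10.38 and 13.2–13.4

[18] Sánchez-Ruiz J 1998 *Phys. Rev. A* **57** 1519
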